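# A sharp spectral criterion for transition fronts in heterogeneous media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=u_{xx}+f(x,u)$ on the line, where $f\ge0$ may mix KPP, non-KPP monostable and ignition behaviour, with no structure assumed in $x$. We prove that a transition front exists whenever the top $\lambda$ of the spectrum of $\partial_{xx}+f_u(x,0)$ lies below a nonlinear threshold, defined through periodic approximations of the medium. For i.i.d. random media we obtain a necessary and sufficient condition, including the critical case. In particular, fronts exist whenever $f$ dominates a homogeneous reaction of speed $c_0$ and $\lambda<c_0^2/2$, which is optimal. The known thresholds for localized perturbations of KPP and ignition media are two values of one formula.

## 1. Introduction

Consider
$$u_t=u_{xx}+f(x,u),\qquad x\in\mathbb R. \tag{1.1}$$
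A solution has *bounded width* if for each $\delta\in(0,\frac12)$ there is $W_\delta$ such that, at all times,
$$u(t,y)>\delta\ \text{ and }\ x\le y-W_\delta\quad\Longrightarrow\quad u(t,x)\ge1-\delta. \tag{W}$$
A (right-moving) *transition front* is an entire solution $0<u<1$ of bounded width. This is equivalent to the definition in [GLMW]. The basic question is which media admit one. Write
$$a(x)=f_u(x,0),\qquad a_-=\inf a,\qquad \lambda=\lambda(f)=\sup\sigma(\partial_{xx}+a).$$

### 1.1. Previous results

* **Ignition and nearly ignition media.** Fronts exist in ignition media [MRS, NoR, Z2]. Zlatoš [Z2] also treated $f_0\le f\le f_1$, with $f_0$ ignition of speed $c_0$, when $f_1'(0)<c_0^2/4$. This condition excludes every KPP reaction.
* **KPP and nearly KPP media.** KPP fronts exist if $\lambda<2a_-$ [Z1]. Tao, Zhu and Zlatoš [TZZ] treated monostable $f\le\nu a(x)u$ when $\lambda<2a_--\frac{2\sqrt{\nu-1}}{\sqrt\nu+\sqrt{\nu-1}}\sup a$.
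* **Localized defects.** The threshold for existence is $\lambda=2a_-$ in a homogeneous KPP background (Nolen, Roquejoffre, Ryzhik and Zlatoš [NRRZ]). It is $\lambda=c_0^2$ in a homogeneous ignition background (Graham, Lim, Ma and Weber [GLMW]). Neither paper decides the equality case.
* **Almost periodic KPP media.** Nadin and Rossi [NaR] constructed fronts for an interval of speeds. Liang, Xu, Zhou and Zhou [LXZZ] excluded faster ones.
* **Random KPP media.** Zlatoš [Z1] asked whether fronts exist almost surely when $\lambda\ge2a_-$. Černý, Drewitz and Schmitz [CDS] found random media in which the solution with Heaviside data has unbounded width. They asked where the change from bounded to unbounded width occurs.

### 1.2. Setting

Fix $K\ge1$, $\alpha\in(0,1]$, $\theta\in(\frac12,1)$, and a compact set $\mathcal K\subset C([0,1]^2)$ of *cells* $k(x,u)$ satisfying:

* **(H1)** $k\ge0$, $k(x,0)=k(x,1)=0$, and $\|k(x,\cdot)\|_{C^{1,\alpha}}\le K$.
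* **(H2)** $k(x,\cdot)$ is nonincreasing on $[\theta,1]$.
* **(H3)** If $k(\cdot,v)\equiv0$ for some $v\in(0,1)$, then $v<\theta$ and $k\equiv0$ on $[0,1]\times[0,v]$.

A *medium* is obtained by placing a cell on each interval $[n,n+1)$. Media form the compact space $\mathcal F=\mathcal K^{\mathbb Z}$.

For example, let $f_0$ be ignition and $f_1$ monostable, both smooth and nonincreasing near $1$. Then $\xi_0(x)f_0(u)+\xi_1(x)f_1(u)$ is a medium for any bounded, uniformly continuous $\xi_0,\xi_1\ge0$ with $\inf(\xi_0+\xi_1)>0$.

The *Heaviside solution* has initial data $1_{x\le0}$. For $b\in\mathbb Z$, the *wall solution* $u^b$ equals $1$ for $x\le b$ and solves (1.1) for $x>b$ with zero initial data.

Let $g\in\mathcal F$ be periodic, with integer period. Its spreading speed is
$$c(g)=\limsup_{t\to\infty}t^{-1}\max\{x:u^0(t,x)\ge\tfrac12\}.$$
By comparison, this does not depend on the position of the wall. For $\gamma>\lambda(g)$, let $\mu_g(\gamma)$ be the exponential decay rate of the decaying solution of $\phi''+a\phi=\gamma\phi$. Define
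$$\omega(g)=\text{the largest root }\gamma\text{ of }\ \gamma=c(g)\,\mu_g(\gamma).$$
This is the growth rate in time of the steepest linear tail that travels at speed $c(g)$. Lemma 5 shows that the root exists, and that a homogeneous reaction with minimal wave speed $c_0$ has
$$\omega=\tfrac12c_0\Big(c_0+\sqrt{c_0^2-4a}\Big). \tag{1.2}$$
This equals $2a$ for KPP reactions and $c_0^2$ for ignition reactions.

For a general medium $f$, call a sequence of integer intervals $[x_n,y_n)$ *recurrent* if their lengths and their distances from the origin tend to infinity, and $f(x_n+\cdot,\cdot)-f(y_n+\cdot,\cdot)\to0$ locally uniformly. Such sequences exist by compactness. Let $g_n$ be the periodic extension of $f|_{[x_n,y_n)}$, and put
$$\omega_*(f)=\inf_{\text{recurrent sequences}}\ \liminf_{n\to\infty}\omega(g_n).$$

### 1.3. New results

**Theorem A (arbitrary media).** *If $\lambda(f)<\omega_*(f)$, then (1.1) has a transition front with $u_t>0$, and the Heaviside solution has bounded width.*

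**Corollary B.** *These conclusions hold in each of the following cases.*

1. *$f\ge f_0$ for a homogeneous ignition or monostable reaction $f_0$ of minimal speed $c_0$, and $\lambda<c_0^2/2$.*
2. *$\lambda<2\lim_{L\to\infty}\inf_x\frac1L\int_x^{x+L}a$.*
3. *$a$ is almost periodic, and its Lyapunov exponent $\mu$ satisfies $\inf_{\gamma>\lambda}\gamma/\mu(\gamma)<\lim_{\gamma\downarrow\lambda}\gamma/\mu(\gamma)$.*

Case 1 spans the range from ignition to KPP reactions. Case 2 removes the KPP hypothesis from [Z1] and the loss in $\nu$ from [TZZ], and replaces $\inf a$ by a mean. Case 3 says that the Nadin–Rossi interval of speeds is nonempty, but now applies to every medium with that linearization.

**Theorem C (exact criterion in random media).** *Let the cells of $f$ be i.i.d., with a law whose support is $\mathcal K$. Put*
$$\lambda_{\mathcal K}=\sup_{g\in\mathcal F}\lambda(g),\qquad \omega_{\mathcal K}=\inf\{\omega(g):g\in\mathcal F\text{ periodic}\}.$$

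1. *If $\lambda_{\mathcal K}<\omega_{\mathcal K}$, every realization has a transition front, and its Heaviside solution has bounded width.*
2. *If $\lambda_{\mathcal K}\ge\omega_{\mathcal K}$, then almost surely there is no transition front, and the Heaviside solution has unbounded width.*

For instance, take cells $\xi u(1-u)$, where the support of the constant $\xi$ has minimum $\xi_->0$ and maximum $\xi_+$. Then $\lambda_{\mathcal K}=\xi_+$, and $\omega_{\mathcal K}=2\xi_-$ by Lemma 5. So fronts exist exactly when $\xi_+<2\xi_-$. Hence cases 1 and 2 of Corollary B fail if equality is allowed.

**Theorem D (localized defects).** *Let $f$ agree with a periodic medium $g$ outside a bounded set. A transition front exists if $\lambda(f)<\omega(g)$, and none exists if $\lambda(f)>\omega(g)$. If $g$ is a homogeneous ignition reaction, a front exists if and only if $\lambda(f)<c_0^2$.*

Our regularity in $u$ is stronger than the Lipschitz regularity allowed in several of the cited papers, and not all of them assume (H2) and (H3). We do not address uniqueness. Nor do we claim that $\lambda<\omega_*$ is necessary in every deterministic medium.

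### 1.4. The idea

A linear mode of growth rate $\gamma$ has a phase velocity $\gamma/\mu(\gamma)$ and a group velocity $1/\mu'(\gamma)$. This distinction is familiar from the physics of front selection [vS]. In a periodic medium, $\gamma>\omega$ means that both velocities exceed the front speed.

For $\gamma<\omega_*$ we prove a dichotomy on every long interval: the front either overtakes the rays moving at the group velocity, or gains on the phase (§3). A planar crossing argument turns this into a uniform bound on the tail, even though the speed and shape of the front are unknown (§4). The converse statements are proved in §5.

## 2. Preliminaries

Sub- and supersolutions are understood in the weak sense. Constants never depend on the wall position $b$.

### 2.1. The linearized equation

For $\gamma>\lambda(f)$, the equation $\phi''+a\phi=\gamma\phi$ has positive solutions $\phi_\gamma$ and $\tilde\phi_\gamma$ that are square integrable at $+\infty$ and $-\infty$, respectively. They are unique up to scaling (see [Z1]). Put
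$$\Lambda_\gamma(x,y)=\log\frac{\phi_\gamma(x)}{\phi_\gamma(y)},\qquad G_\gamma(x,y)=\partial_\gamma\Lambda_\gamma(x,y).$$
Thus $\Lambda_\gamma/\gamma$ and $G_\gamma$ are the phase and group travel times.

**Lemma 1.** *The following hold for $x\le y$, with $C$ uniform for $\gamma-\lambda$ in compact subsets of $(0,\infty)$.*

(a) *We have $|\Lambda_\gamma(x,y)|\le\sqrt\gamma\,(y-x)$ and $\Lambda_\gamma(x,y)\ge(y-x)/C-C$. Both $G_\gamma(x,y)$ and $-\partial_\gamma G_\gamma(x,y)$ lie between $(y-x)/C$ and $C(y-x)$.*

(b) *If two media with $\lambda<\gamma$ agree on $(x,y)$, their values of $\Lambda_\gamma(x,y)$ differ by at most $C$.*

(c) *In a periodic medium, $\mu$ is increasing and strictly concave, $2\mu\mu'\ge1$, and $\mu^2+\langle a\rangle\le\gamma$. Here $\langle\cdot\rangle$ denotes the mean.*

The inequality $2\mu\mu'\ge1$ is of Deift–Simon type [DS].

*Proof.* The function $m=-\phi'/\phi$ solves $m'=m^2+a-\gamma$. It does not blow up, so $|m|\le\sqrt\gamma$. Put $q(x)=\phi(x)^{-2}\int_x^\infty\phi^2$, so that $q\ge1/(2\sqrt\gamma)$.

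Test the Rayleigh quotient with $\phi|_{[x,\infty)}$, extended linearly to zero on $[x-1,x]$. This gives $(\gamma-\lambda)q\le\sqrt\gamma+1+\lambda$. Since $q'=2mq-1$,
$$2\Lambda_\gamma(x,y)=\int_x^y\frac1q+\log\frac{q(y)}{q(x)}. \tag{2.1}$$
The bounds on $\Lambda$ follow. The Wronskian identity
$$(m_\beta-m_\gamma)(x)=(\beta-\gamma)\int_x^\infty e^{-\Lambda_\beta(x,z)-\Lambda_\gamma(x,z)}\,dz$$
gives $\partial_\gamma m=q$. Hence $G_\gamma(x,y)=\int_x^yq$ and
$$\partial_\gamma q(x)=-2\int_x^\infty G_\gamma(x,z)e^{-2\Lambda_\gamma(x,z)}\,dz.$$
This proves (a).

In (b), the Wronskian of the two decaying solutions is constant on $[x,y]$. By (a), the two values of $m(z)$ therefore differ by at most $Ce^{-(y-z)/C}$. Integrate in $z$.

In (c), (2.1) gives $2\mu=\langle1/q\rangle\ge1/\langle q\rangle=1/\mu'$. Averaging the equation for $m$ gives $\gamma-\langle a\rangle=\langle m^2\rangle\ge\mu^2$. ∎

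By reflection, $\tilde\phi_\gamma(x)\le C\tilde\phi_\gamma(y)$ for $x\le y$.

### 2.2. Wall solutions

By comparison, a wall solution $u=u^b$ is nondecreasing in time, and
$$u(t,x)\le e^{(K+\beta^2)t-\beta(x-b)}\qquad\text{for all }\beta>0. \tag{2.2}$$
It is a supersolution of (1.1), and hence of the heat equation, on all of $\mathbb R$. The local Harnack inequality and the heat kernel therefore give
$$u(t,y)\ge u(s,x)\exp\Big(-C(t-s)-C\frac{|x-y|^2}{t-s}\Big),\qquad s\ge1,\ t\ge s+1. \tag{2.3}$$

Call $(t,x)$ *$\varepsilon$-active* if $u(t,x)\ge\theta$, or if $|f_u(x,v)-a(x)|\ge\varepsilon$ for some $v\in[0,u(t,x)]$. This adapts the threshold used in [Z2]. At inactive points, $|f(x,u)-au|\le\varepsilon u$.

**Lemma 2.** *The following hold uniformly over all media and wall solutions.*

(a) *For $\varepsilon,\delta>0$ there is $T$ such that $u(t+T,\cdot)\ge1-\delta$ on $[x-1,x+1]$ whenever $(t,x)$ is $\varepsilon$-active.*

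(b) *For each $\varepsilon>0$, $u_t$ has a positive lower bound at $\varepsilon$-active points with $t\ge1$ and $u\le\theta$.*

*Proof.* Take a sequence of counterexamples, translated so that the active points lie in $\{0\}\times[0,1)$. Pass to a subsequential limit. The cells converge uniformly, and so do their $u$-derivatives by (H1). The solutions converge to a time-nondecreasing solution $u^*$ in a medium $f^*$, either on $\mathbb R$ or on a half-line with boundary value $1$.

In case (a), $\bar u=\lim_{t\to\infty}u^*$ is a steady state other than $1$. In case (b), $u^*_t\ge0$ vanishes at an interior point at time $0$. By the strong maximum principle, $\bar u=u^*(0,\cdot)$ is again a steady state other than $1$.

Steady states are concave and bounded. On a half-line this forces $\bar u\equiv1$. On $\mathbb R$ it forces $\bar u$ to be a constant, which is positive by activity. Then (H3) gives $\bar u<\theta$ and $f^*\equiv0$ on $\mathbb R\times[0,\bar u]$. This contradicts the limit of the activity condition. ∎

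Iterating (a), we find $T_0\ge1$, independent of $\varepsilon$, such that
$$u(t,x)\ge\theta\quad\Longrightarrow\quad u(t',y)\ge\theta\ \text{ for }t'\ge t+T_0(|y-x|+1). \tag{2.4}$$
For each $\varepsilon$, fix $M_\varepsilon\ge2$ so large that:

* $KM_\varepsilon^{-\alpha}<\varepsilon$, so points with $u\le1/M_\varepsilon$ are inactive;
* the lower bound in Lemma 2(b) is at least $K/M_\varepsilon$;
* activity at $(t,x)$ implies $u(t',y)\ge\theta$ for $t'\ge t+T_0|y-x|+M_\varepsilon$.

The next barrier is of Fife–McLeod type [FM].

**Lemma 3.** *Let $u$ be a wall solution, or a decreasing travelling wave of a homogeneous medium. Let $p\ge0$ satisfy $p_t\ge p_{xx}+(a+2\varepsilon)p$, and let $\sigma(t)\ge1$ and $\sigma'\ge1$. Suppose that*
$$M_\varepsilon\,p\le\min\{1,\sigma'-1\}\quad\text{wherever }u(\sigma(t),x)<\theta.$$
*Then $\min\{1,u(\sigma(t),x)+p\}$ is a supersolution.*

*Proof.* Where $u+p\le1$, it suffices to show
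$$f(x,u+p)-f(x,u)\le(a+2\varepsilon)p+(\sigma'-1)u_t.$$
If $u\ge\theta$, this follows from (H2). At inactive points, $f_u\le a+2\varepsilon$ on $[0,u+p]$. At the remaining points, $Kp\le M_\varepsilon pu_t\le(\sigma'-1)u_t$. For a travelling wave, Lemma 2(b) is immediate, and we enlarge $M_\varepsilon$ if necessary. ∎

### 2.3. Propagation along rays

**Lemma 4.** *Let $\gamma>\lambda(f)$ and $\delta>0$. There are $\rho,L_0>0$ with the following property. Let $L=y-x\ge L_0$ and $t_0\ge0$, and let $u$ be a wall solution in a medium agreeing with $f$ on $(x,y)$. Suppose that $u(t_0+\rho L,x)\ge\theta$, and that all points $(t,z)$ with*
$$x<z<y,\qquad t_0\le t\le t_0+G_\gamma(x,z)-\rho L$$
*are $\rho$-inactive. Then*
$$u(t_0+G_\gamma(x,y),y)\ge\exp\big(\gamma G_\gamma(x,y)-\Lambda_\gamma(x,y)-\delta L\big).$$

*Proof.* Shift so that $t_0=x=0$, and write $G=G_\gamma$. Choose $c_1>0$ with $G(z,z')\ge c_1(z'-z)$ for $z\le z'$. For small $d>0$, put $\rho=c_1d/8$, $x_1=dL$ and $y_1=L-dL$. Define
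$$r=t-4\rho L-G(x_1,z),\qquad v_\beta=\exp\big(\beta(t-4\rho L)-\Lambda_\beta(x_1,z)\big).$$
By Lemma 1(a), for sufficiently small $\kappa>0$ and $z\in[x_1,L]$,
$$e^{\pm\kappa r}\le v_{\gamma\pm\kappa}/v_\gamma\le e^{\pm\kappa r+\kappa\rho L}.$$
The function
$$w=e^{-\rho t}\big[v_\gamma-e^{-2\kappa\rho L}(v_{\gamma+\kappa}+v_{\gamma-\kappa})\big]$$
solves $w_t=w_{zz}+(a-\rho)w$. It is nonpositive where $|r|=2\rho L$. For large $L$, it is at least $\frac12e^{-\rho t}v_\gamma$ where $r=0$.

Let $t_1=4\rho L+G(x_1,y_1)$. The tube $\{z>x_1,\ |r|<2\rho L,\ t\le t_1\}$ lies in the inactive region of the hypothesis. On its side $z=x_1$ we have $2\rho L\le t\le6\rho L$. There $w\le e^{CdL}$, and $u\ge e^{-CdL}$ by (2.3). Here $C$ is independent of $d$. Comparison in the tube yields
$$u(t_1,y_1)\ge\exp\big(\gamma G(x_1,y_1)-\Lambda_\gamma(x_1,y_1)-CdL\big).$$
Finally, $12\rho L\le G(0,L)-t_1\le CdL$. Apply (2.3) once more, and take $d$ small. ∎

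### 2.4. Periodic media

**Lemma 5.** *Let $g$ be periodic, and write $c=c(g)$ and $\mu=\mu_g$. Then $\omega(g)$ exists, and for $\gamma>\lambda(g)$,*
$$\gamma>\omega(g)\iff c\mu(\gamma)<\gamma\ \text{ and }\ c\mu'(\gamma)<1. \tag{2.5}$$
*Moreover, $\omega(g)\ge\max\{c^2/2,\,2\langle a\rangle\}$, and $\omega(g)>\gamma$ whenever $\gamma\mu'(\gamma)>\mu(\gamma)$. For homogeneous $g$, we have $c=c_0$, and (1.2) holds.*

*Proof.* By (2.2) and (2.4), $1/T_0\le c\le2\sqrt K$.

Suppose $c<c'<1/\mu'(\gamma)$. By Lemma 2(a), the $\rho$-active points of $u^0$ satisfy $z\le c't+C_\rho$. So Lemma 4 applies on $[0,L]$ for large $L$. Since $u\le1$, it gives $\gamma\mu'(\gamma)\le\mu(\gamma)$.

By Floquet theory, $\mu(\lambda+)=0$. By Lemma 1(c), $\mu'$ therefore decreases from $\infty$ to $0$. Let $c\mu'(\gamma_0)=1$. Letting $\gamma\downarrow\gamma_0$ above gives $c\mu(\gamma_0)\ge\gamma_0$. On $[\gamma_0,\infty)$, the function $c\mu-\gamma$ decreases strictly to $-\infty$. This proves the existence of $\omega$, and (2.5).

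At $\gamma=\omega$ we have $c\le1/\mu'\le2\mu$. Hence
$$c^2/2\le c\mu=\omega\le2\mu^2\le2(\omega-\langle a\rangle).$$
Also, $\mu-\gamma\mu'$ is increasing and is nonnegative at $\omega$. This gives the stated lower bounds.

Let $g$ be homogeneous. Then $c\ge c_0\ge2\sqrt a$ by [AW]. Choose $\beta>0$ with $\beta^2+a=c_0\beta$. Apply Lemma 3 to the minimal wave, with $\sigma=(1+2\delta)t+S$, $p=e^{-\beta(x-(1+\delta)c_0t)}$ and $S$ large. This gives $c\le(1+2\delta)c_0$ for every $\delta>0$. Since $\mu=\sqrt{\gamma-a}$, (1.2) follows. ∎

**Lemma 6.** *Along a recurrent sequence, $\limsup\lambda(g_n)\le\lambda(f)$. For each $\gamma>\lambda(f)$,*
$$\mu_{g_n}(\gamma)=\frac{\Lambda_\gamma(x_n,y_n)}{y_n-x_n}+o(1).$$

*Proof.* Insert a partition of unity $\sum\zeta_j^2=1$ in the Rayleigh quotient. This shows that $\lambda(g_n)$ exceeds the supremum of its Dirichlet principal eigenvalues on intervals of length $\ell$ by at most $C\ell^{-2}$. For fixed $\ell$, recurrence makes the potential of $g_n$ on each such interval uniformly $o(1)$-close to a piece of $a$. This proves the first claim. The second follows from Lemma 1(b). ∎

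## 3. The front overtakes the rays or gains on the phase

For a wall solution and a threshold $\varepsilon$, define the arrival time
$$\tau(x)=\inf\{t\ge0:(t,y)\text{ is }\varepsilon\text{-active for some }y\ge x\},\qquad x\ge b.$$
Points with $t<\tau(x)$ are inactive, and $\tau(x)\to\infty$ by (2.2). For $x\le y$,
$$0\le\tau(y)-\tau(x)\le T_0(y-x)+M_\varepsilon. \tag{3.1}$$
If $\tau(y)>\tau(x)$, there are active points in $[x,y)$ just after time $\tau(x)$. Thus
$$\tau(y)>\tau(x)\quad\Longrightarrow\quad u(t,x)\ge\theta\ \text{ for }t>\tau(x)+T_0(y-x)+M_\varepsilon. \tag{3.2}$$

We first show that a slow stretch of the solution can be closed up into a periodic medium with small $\omega$.

**Lemma 7.** *Let $u_n$ be wall solutions in $f$, with walls $b_n$ and arrival times $\tau_n$ at thresholds $\varepsilon_n\to0$. Let $z_n\ge b_n$ and $L_n/M_{\varepsilon_n}\to\infty$. Suppose that for each $\beta>\lambda$, uniformly in $0\le\ell\le L_n$,*
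$$\tau_n(z_n+\ell)-\tau_n(z_n)=s\ell+o(L_n),\qquad \Lambda_\beta(z_n,z_n+\ell)=\mu(\beta)\ell+o(L_n).$$
*If $\gamma>\lambda$ and $\gamma\mu'(\gamma)\le\mu(\gamma)\le\gamma s$, then $\omega_*(f)\le\gamma$.*

*Proof.* By Lemma 1(a), $\mu$ is positive, $C^1$ and strictly concave.

**Step 1: a recurrent sequence.** Either the first or the third quarter of $[z_n,z_n+L_n]$ is at distance at least $L_n/8$ from the origin. In that quarter choose $j_n$ integers at mutual distance at least $L_n/(5j_n)$, where $j_n\to\infty$ slowly. By compactness of $\mathcal F$, we can select two of them for each $n$ to form a recurrent sequence $[x_n,y_n)$.

Put $N=y_n-x_n$. If $j_n$ grows slowly enough, then $M_{\varepsilon_n}$ and all the errors in the hypothesis are $o(N)$. (Treat rational $\beta$ first, then use Lemma 1(a).) By Lemma 6, $\mu_{g_n}\to\mu$. By concavity, also $\mu_{g_n}'\to\mu'$.

Drop the index $n$, and translate so that $x_n=0$ and $\tau(0)=0$. By (3.2), for $x\in[0,N]$,
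$$u(t,x)\ge\theta\ \text{ if }t\ge sx+o(N),\qquad (t,x)\text{ is inactive if }t\le sx-o(N). \tag{3.3}$$

**Step 2: a supersolution for $g=g_n$.** Write $\mu=\mu(\gamma)$ and $P=\mu/\gamma\le s$. Let $\phi,\tilde\phi$ be the solutions $\phi_\gamma,\tilde\phi_\gamma$ for $g$, normalized by $\phi(0)=1$ and $\tilde\phi(N)=\phi(N)$. Fix a small $\delta>0$, and put
$$t_1=(1-4\delta)PN,\qquad B=e^{3\delta\mu N},\qquad \sigma(t)=s\big((1+\delta)t/P+\delta N\big).$$
Define
$$v=e^{(\gamma+2\varepsilon)t}\phi,\qquad p=v+Be^{(\gamma+2\varepsilon)t}\tilde\phi,\qquad w_1=Bv,\qquad w_2=u(\sigma(t),x)+p.$$
We claim that for large $n$, the function $w=\min\{1,w_1,w_2\}$ is a supersolution for $g$ on $[0,t_1]\times\mathbb R$. Here $w_2$ is omitted outside $[0,N]$. This omission is harmless, since $w_2>1$ at $x=0$ and $w_2>w_1$ at $x=N$.

By Lemma 1(b), $v=\exp(\mu(t/P-x)+o(N))$ on $[0,t_1]\times[0,N]$. Hence $w_1>1$ for $x\le0$, and $w_1\le e^{-\delta\mu N+o(N)}$ for $x\ge N$. Also,
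$$t/P+\delta N\le\sigma(t)/s\le t/P+2\delta N.$$
So (3.3) gives two facts for $x\in[0,N]$.

* If $u(\sigma(t),x)<\theta$, then $x\ge t/P+\delta N-o(N)$, and therefore $p\le e^{-\delta\mu N/2}$.
* If $w_1\le1$, then $x\ge t/P+3\delta N-o(N)$, and therefore $(\sigma(t),x)$ is inactive.

Since $\sigma'\ge1+\delta$, the first fact and Lemma 3 show that $\min\{1,w_2\}$ is a supersolution on $(0,N)$.

Wherever $w_1$ attains the minimum, it is either exponentially small or exceeds an inactive value by at most $p\le1/M_\varepsilon$. So $g(x,w_1)\le(g_u(x,0)+2\varepsilon)w_1$ there, which is the supersolution inequality for $w_1$. This proves the claim.

**Step 3: iteration.** We have $w(0,\cdot)\ge\min\{1,\phi\}$ and $w=1$ for $x\le0$. Since $w_1(t_1,N)\le1$, we also have $w(t_1,\cdot)\le\min\{1,\phi(\cdot-N)\}$. Comparing the wall solution of $g$ with successive translates of $w$ gives $c(g)\le N/t_1$. Hence $\limsup c(g_n)\le1/P$.

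For $\beta>\gamma$, strict concavity and $\gamma\mu'(\gamma)\le\mu(\gamma)$ give $\mu'(\beta)<P$ and $\mu(\beta)<\beta P$. By (2.5), $\omega(g_n)<\beta$ for large $n$. ∎

Define
$$R(x)=G_\gamma(0,x)-\tau(x),\qquad H(x)=\Lambda_\gamma(0,x)-\gamma\tau(x).$$
Thus $R$ increases when the front overtakes rays, and $H$ increases when it gains on the phase.

**Proposition 8.** *Let $\lambda<\gamma<\omega_*(f)$. There is $\eta\in(0,1)$ such that for each $\varepsilon\le\eta$ there is $L_\varepsilon$ with the following property. For every wall solution, $x\ge b$ and $L\ge L_\varepsilon$,*
$$\sup_{[x,x+L]}R\le R(x)+\eta L\quad\Longrightarrow\quad H(x+L)\ge H(x)+\eta L.$$

*Proof.* Otherwise there are counterexamples on intervals $[z_n,z_n+L_n]$, with $\eta_n,\varepsilon_n\to0$ and $L_n/M_{\varepsilon_n}\to\infty$. By (3.1) and Lemma 1(a), along a subsequence,
$$\frac{\tau_n(z_n+\xi L_n)-\tau_n(z_n)}{L_n}\to\bar\tau(\xi),\qquad \frac{\Lambda_\beta(z_n,z_n+\xi L_n)}{L_n}\to\bar\Lambda_\beta(\xi).$$
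The convergence is uniform in $\xi\in[0,1]$ and locally $C^1$ in $\beta>\lambda$. The limits are Lipschitz in $\xi$. Put
$$\bar G_\beta=\partial_\beta\bar\Lambda_\beta,\qquad \bar R_\beta=\bar G_\beta-\bar\tau,\qquad \bar H_\beta=\bar\Lambda_\beta-\beta\bar\tau.$$
These vanish at $\xi=0$. By assumption, $\bar R_\gamma\le0$ and $\bar H_\gamma(1)\le0$.

Fix $\beta\in(\gamma,\omega_*)$. Strict concavity gives $\bar R_\beta\le0$ and
$$\bar H_\beta(1)<\bar H_\gamma(1)+(\beta-\gamma)\bar R_\gamma(1)\le0. \tag{3.4}$$
We show instead that $\bar H_\beta(1)\ge0$. Consider the closed set
$$E=\{\xi:\bar R_\beta(\xi)\ge\bar R_\beta(\xi')\text{ for all }\xi'\in[\xi,1]\},$$
which contains $0$ and $1$.

For $\xi\in E$ and $\xi'>\xi$, we have $\bar\tau(\xi')-\bar\tau(\xi)\ge\bar G_\beta(\xi')-\bar G_\beta(\xi)>0$. Together with (3.2), this verifies the hypotheses of Lemma 4 for large $n$, with $x=z_n+\xi L_n$, $y=z_n+\xi'L_n$ and $t_0=\tau_n(x)$. Since $u_n\le1$, we obtain
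$$\beta\big(\bar G_\beta(\xi')-\bar G_\beta(\xi)\big)\le\bar\Lambda_\beta(\xi')-\bar\Lambda_\beta(\xi). \tag{3.5}$$

Let $(\xi,\xi')$ be a component of $[0,1]\setminus E$. For $\zeta$ in this component, the maximum of $\bar R_\beta$ on $[\zeta,1]$ is attained in $E$, so it equals $\bar R_\beta(\xi')$. It follows that $\bar R_\beta(\xi)=\bar R_\beta(\xi')$. Then (3.5) says that $\bar H_\beta(\xi')\ge\bar H_\beta(\xi)$.

At almost every $\xi\in E$, the derivatives $s=\bar\tau'(\xi)$ and $\mu(\beta')=\partial_\xi\bar\Lambda_{\beta'}(\xi)$ exist for all rational $\beta'>\lambda$. The difference quotients are locally bounded in $C^{1,1}$ as functions of $\beta'$. So these derivatives exist for all $\beta'>\lambda$, and $\mu'(\beta)=\partial_\xi\bar G_\beta(\xi)$. By (3.5), $\beta\mu'(\beta)\le\mu(\beta)$.

Suppose $\bar H_\beta'(\xi)=\mu(\beta)-\beta s\le0$. Apply Lemma 7 to the intervals starting at $z_n+\xi L_n$ with lengths $h_nL_n$, where $h_n\to0$ sufficiently slowly. It gives $\omega_*\le\beta$, which is false.

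Thus $\bar H_\beta'>0$ almost everywhere on $E$. Integrating over $E$ and adding the increments over the components of its complement gives $\bar H_\beta(1)\ge0$. This contradicts (3.4). ∎

## 4. Existence of fronts

### 4.1. The tail bound

**Proposition 9.** *Let $\lambda<\gamma<\omega_*(f)$. For sufficiently small $\varepsilon$, there is $C_\varepsilon$ such that every wall solution satisfies*
$$u(\tau(x),y)\le C_\varepsilon e^{-\Lambda_\gamma(x,y)}\qquad\text{for all integers }x\ge b\text{ and all }y\in\mathbb R.$$

*Proof.* Take $\eta$ from Proposition 8, and let $\varepsilon\le\eta/(4T_0)$. Constants written without the subscript $\varepsilon$ are independent of $\varepsilon$, except for $D_1$ and $D$ below. Put
$$A(x)=\sup_y\big[\log u(\tau(x),y)+\Lambda_\gamma(x,y)\big].$$
This is finite by (2.2), and $A(b)\le C$. It suffices to bound $A=A(x_0)$ when $x_0>b$ is an integer and $A(x)\le A$ for all integers $x\in[b,x_0]$. Suppose that $A$ is large.

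Translate so that $x_0=0$ and $\tau(0)=0$. Then $R(0)=H(0)=0$. Put
$$v_\beta(t,z)=e^{\beta t-\Lambda_\beta(0,z)},\qquad h=u/v_\gamma.$$
We have $\sup h(0,\cdot)=e^A$, and
$$h(\tau(x),\cdot)\le e^{A+H(x)}\qquad\text{for integers }x\in[b,0]. \tag{4.1}$$

**Step 1: an earlier time at which $h$ is smaller.** Let $D_1$ be large, depending on $\varepsilon$ but not on $A$. Let $x_*$ be the largest integer in $[b,0]$ with $R(x_*)\ge D_1-\frac\eta2|x_*|$. If there is none, let $x_*=b$. Put $t_*=\tau(x_*)$. Since $|R(x)-R(y)|\le C|x-y|+M_\varepsilon$,
$$R(z)\le D_1+C_\varepsilon-\tfrac\eta2|z|\qquad\text{on }[x_*,0], \tag{4.2}$$
with $C_\varepsilon$ independent of $D_1$. We claim that
$$e^{\varepsilon|t_*|}h(t_*,z)\le e^{A-2}\qquad\text{for }z>x_*. \tag{4.3}$$

If no integer qualified, then $t_*$ is the initial time, and the left side vanishes.

Otherwise $D_1\le C|x_*|+M_\varepsilon$, so $|x_*|$ is large when $D_1$ is. By (4.2), $R\le R(x_*)+\eta|x_*|$ on $[x_*,0]$. Proposition 8 gives $H(x_*)\le-\eta|x_*|$. Also $\varepsilon|t_*|\le2\varepsilon T_0|x_*|\le\frac\eta2|x_*|$. Now (4.1) yields (4.3).

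In either case $t_*<0$, because $\sup h(0,\cdot)=e^A$ and $h(0,\cdot)\le C$ on $(-\infty,0]$.

**Step 2: a region where the equation is almost linear.** Let
$$\Gamma(z)=\big(\Lambda_{\gamma+\kappa}(0,z)-\Lambda_\gamma(0,z)\big)/\kappa.$$
By Lemma 1(a), $\Gamma$ is increasing and bi-Lipschitz. Fix $\kappa>0$ so that $|\Gamma(z)-G_\gamma(0,z)|\le\frac\eta4|z|$. By (4.2) and (3.1), we can choose $D$, independent of $A$, such that
$$\tau(z)-\Gamma(z)+D\ge1+\frac{\eta}{4T_0}|\tau(z)|\qquad\text{on }[x_*,0]. \tag{4.4}$$
Consider the half-strip
$$Q=\{(t,z):t_*\le t\le0,\ \Gamma(z)\ge t+D\}.$$
By (4.4) at $x_*$, we have $z>x_*$ throughout $Q$. With $\eta_1=\eta/(4T_0+\eta)$, (4.4) also gives
$$\tau(\min\{z,0\})-t\ge\eta_1|t|\qquad\text{in }Q. \tag{4.5}$$
In particular, the points of $Q$ with $t<0$ are inactive.

Given $(t,z)\in Q$, let $x\in[b,0]$ be the smallest integer with $\tau(x)\ge t$. Then $\tau(x)\le t+C_\varepsilon$. So (4.5) and (3.1) give $(z-x)_+\ge\eta_1|t|/T_0-C_\varepsilon$. Using $A(x)\le A$, $u\le1$ and Lemma 1(a), we obtain
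$$u(t,z)\le u(\tau(x),z)\le C_\varepsilon e^{A-\eta_2|t|},$$
where $\eta_2>0$ is independent of $\varepsilon$. Consequently, in $Q$ with $t<0$,
$$|f(z,u)/u-a(z)|\le d(t):=\min\{\varepsilon,\ C_\varepsilon e^{\alpha(A-\eta_2|t|)}\}.$$
Require also that $\varepsilon\le\eta_2/4$. Then
$$I:=\int_{t_*}^0d(t)\,dt\le A/4+C_\varepsilon. \tag{4.6}$$

**Step 3: the crossing argument.** Let $\mathcal P=\partial_t-\partial_{zz}-2(\phi_\gamma'/\phi_\gamma)\partial_z$. Then $|\mathcal Ph|\le d(t)h$ in $Q$. Hence the functions
$$h^\pm=h\exp\Big(\pm\int_t^0d\Big)$$
satisfy $\mathcal Ph^+\le0\le\mathcal Ph^-$. Moreover,
$$\chi=1-e^{\kappa(t+D-\Gamma(z))}=1-e^{\kappa D}v_{\gamma+\kappa}/v_\gamma$$
solves $\mathcal P\chi=0$. It takes values in $[0,1)$ on $Q$ and vanishes on the left side of $Q$.

Define $z_0$ by $\Gamma(z_0)=D+1/\kappa$. Since $u\le1$, we have $h(0,\cdot)\le C_\varepsilon$ on $(-\infty,z_0]$. So for large $A$ there is $y>z_0$ with $h(0,y)>e^{A-1}$.

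Consider the component of $\{h^+>e^{A-1}\}\cap Q$ containing $(0,y)$. It is bounded by (2.2), and it misses the bottom of $Q$ by (4.3). By the maximum principle, it must meet the left side. So there is a path in $Q$ from $(0,y)$ to the left side, avoiding the bottom, along which
$$h^->B:=e^{A-1-2I}.$$

Suppose that $h^-(0,z_0)<B\chi(0,z_0)$. The component of $\{h^-<B\chi\}\cap Q$ containing $(0,z_0)$ meets neither this path nor the left side. Since $z_0<y$, the path separates that component from the bottom of $Q$ and from infinity. This contradicts the maximum principle.

Therefore $(1-e^{-1})B\le h(0,z_0)\le C_\varepsilon$. By (4.6), $A\le C_\varepsilon$. ∎

### 4.2. Steep data inherit bounded width

The following is the classical steepness argument; compare [Na].

**Lemma 10.** *Suppose $f$ has a transition front $U$. Then the wall and Heaviside solutions of $f$, and of every limit of integer translates of $f$, satisfy (W) with the constants of $U$.*

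*Proof.* Fix $y$ and $\delta\in(0,\frac12)$. We first check that $U(\cdot,y)$ takes the value $\delta$. Comparison with the heat equation gives $\liminf_{t\to\infty}U(t,y)\ge\frac12$. If $U(\cdot,y)>\delta$ at all times, then $U\ge1-\delta$ on a fixed left half-line at all times. Comparison with the heat equation from the remote past then gives $U\ge1-\delta$ everywhere, which is impossible.

Let $u$ be a wall or Heaviside solution with $u(t,y)>\delta$. Shift $U$ in time so that $U(t,y)=\delta$. The difference $u-U$ solves a linear equation with bounded coefficients. Its initial and boundary data change sign once, from positive on the left to negative on the right.

Sturm's principle [An] says that the number of sign changes cannot increase, and that their order is preserved. Applying it to continuous approximations of the data gives $u(t,\cdot)\ge U(t,\cdot)$ to the left of $y$. This proves (W) for $u$. Finally, (W) passes to limits. ∎

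### 4.3. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Fix $\gamma$ and $\varepsilon$ as in Proposition 9. For integers $x\ge b$, comparison gives
$$u(\tau(x)+s,y)\le Ce^{(\gamma+K)s-\Lambda_\gamma(x,y)},\qquad s\ge0.$$
So there is an integer $D_2$ with $\tau(x+D_2)\ge\tau(x)+1$. By (3.2) and Lemma 2(a), $u\ge1-\delta$ on $[x,x+1]$ at times $t\ge\tau(x)+C_\delta$.

Given $t$, let $x_t\ge b$ be the smallest integer with $\tau(x_t)\ge t$. The last two statements give $u(t,y)\ge1-\delta$ for $y\le x_t-C_\delta'$. Proposition 9 gives $u(t,y)\le Ce^{-(y-x_t)/C}$ for $y\ge x_t$. Thus the wall solutions satisfy (W) uniformly in $b$.

For $b<0$, define $t_b$ by $u^b(t_b,0)=\frac12$. By (2.2), $t_b\to\infty$ as $b\to-\infty$. A subsequence of $u^b(t_b+\cdot,\cdot)$ converges to an entire solution satisfying (W), with $u(0,0)=\frac12$ and $u_t\ge0$. The strong maximum principle gives $0<u<1$. It also gives $u_t>0$, since steady states are constant. Lemma 10 gives the statement about the Heaviside solution. ∎

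*Proof of Corollary B.* We apply Lemma 5 along any recurrent sequence.

In case 1, $g_n\ge f_0$. So $c(g_n)\ge c_0$ by [AW], and $\omega(g_n)\ge c_0^2/2$.

In case 2, use $\omega(g_n)\ge\frac2{y_n-x_n}\int_{x_n}^{y_n}a$.

In case 3, $\phi_\gamma'/\phi_\gamma$ is almost periodic for $\gamma>\lambda$ [JM]. So Lemma 6 and concavity give $\mu_{g_n}\to\mu$ and $\mu_{g_n}'\to\mu'$. The hypothesis provides $\gamma>\lambda$ with $\gamma\mu'(\gamma)>\mu(\gamma)$. Hence $\omega_*\ge\gamma$. ∎

## 5. Non-existence

### 5.1. Two constraints on the leading edge

In this subsection, assume that the wall solutions of $f$ satisfy (W) uniformly. Let $u=u^b$ with $b=-L$ and $L$ large, and let $u(t_b,0)=\frac12$.

There is a speed $V$, depending only on $K$ and the constants in (W), such that
$$u(t,x)\le\tfrac34\quad\Longrightarrow\quad u(t+s,y)\le\delta\ \text{ for }s\ge0,\ y\ge x+Vs+C_\delta. \tag{5.1}$$
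Indeed, let $\delta_0=e^{-K}/8$. By (W), $u(t,\cdot)\le\delta_0$ beyond $x'=x+W_{\delta_0}$. Thus $u(t+s,y)\le e^{Ks}(\delta_0+e^{s-(y-x')})$, and $u(t+1,x+V)\le\frac34$ for suitable $V$. Iterate, and use (W) again.

By (W) and (2.4), for each fixed $x_0$ and $\delta$ we also have
$$u(t,\cdot)\le\delta\ \text{ on }[x_0,\infty)\qquad\text{for }t\le t_b-C. \tag{5.2}$$

Let $\varphi\ge0$ be continuous, nonzero, supported in some $[x_0,\infty)$, and of at most exponential growth. Suppose that $\varphi''+a\varphi\ge\beta\varphi$ in distributions. For $b<x_0$, the integral $J(t)=\int u\varphi$ satisfies
$$J'\ge(\beta-K\delta^\alpha)J\qquad\text{as long as }u\le\delta\text{ on }\operatorname{supp}\varphi. \tag{5.3}$$

**Lemma 11.** *If $J(t_b)$ stays bounded as $b\to-\infty$, then for each $\gamma_1\in(0,\beta)$ and $\ell\ge0$,*
$$u(t,x)\le Ce^{\gamma_1(t-t_b)}\qquad\text{for }|x|\le\ell,\ 0\le t\le t_b. \tag{5.4}$$
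*In particular, (5.4) holds for every $\gamma_1\in(0,\lambda(f))$.*

*Proof.* By (5.2) and (5.3), $J(t)\le Ce^{\gamma_1(t-t_b)}$ for $t\le t_b$. By (2.3), $u(t,x)\le CJ(t+1)$ for $t\ge1$ and $|x|\le\ell$. Monotonicity and $u\le1$ cover the remaining times. For the last claim, take for $\varphi$ a Dirichlet principal eigenfunction on a large interval. ∎

**Lemma 12.** *If $f$ agrees with a periodic medium $g$ on $(-\infty,0)$ and (5.4) holds, then $\gamma_1\le\omega(g)$.*

*Proof.* Suppose that $\omega(g)<\gamma<\gamma_1$. Write $\mu=\mu_g(\gamma)$ and $\mu'=\mu_g'(\gamma)$. By (2.5), there are $\delta>0$ and $c'>(1+\delta)c(g)$ with $c'\mu<\gamma$ and $c'\mu'<1$. Let $L$ be a multiple of the period, and let $U$ be the wall solution of $g$ with wall $-L$.

Apply Lemma 3 in $g$, with
$$2\varepsilon=\gamma_1-\gamma,\qquad \sigma=(1+\delta)t+1,\qquad p=Ce^{\gamma_1(t-t_b)}\tilde\phi_\gamma(x).$$
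By (5.4), $p\ge u$ at $x=0$. Also, $p$ is uniformly small on $x\le0$ for $t\le t_b-C$. For these times we obtain $u\le U(\sigma(t),\cdot)+p$ on $[-L,0]$. Hence
$$u(t,x)\le\tfrac34\qquad\text{if }c't-L+C\le x\le0\text{ and }t\le t_b-C.$$

By (5.1), this implies $t_b\ge L/c'-C$. Since $\mu'<1/c'$, it also verifies, through (5.1), the hypotheses of Lemma 4 on $[-L,0]$. There we take $t_0=0$ and use $g$ as the reference medium. Together with (5.4), that lemma gives
$$e^{(\gamma\mu'-\mu)L-o(L)}\le u(\mu'L,0)\le Ce^{\gamma_1(\mu'-1/c')L}.$$
Since $\mu<\gamma/c'$, it follows that $\gamma(\mu'-1/c')<\gamma_1(\mu'-1/c')$. The common factor is negative, so $\gamma>\gamma_1$, a contradiction. ∎

### 5.2. Proof of Theorem C

To reach the equality case, we need a medium in which the top of the spectrum is not localized. The concatenation below resembles the one used for the random displacement model [BLS].

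**Lemma 13.** *There are a medium $g_*\in\mathcal F$ and a solution of $\psi''+a\psi=\lambda_{\mathcal K}\psi$ on $[0,\infty)$, in that medium, with $1/C\le\psi\le C$.*

*Proof.* For $m\in\mathbb R$, let
$$\nu(m)=\max\Big\{\int_0^1\big(k_u(x,0)\varphi^2-\varphi'^2\big)\,dx+m\big(\varphi(1)^2-\varphi(0)^2\big)\Big\}.$$
The maximum is over $k\in\mathcal K$ and $\varphi\in H^1(0,1)$ with $\|\varphi\|_2=1$. Summing over cells, the boundary terms telescope. Hence $\lambda_{\mathcal K}\le\nu(m)$ for all $m$.

The function $\nu$ is convex and coercive. Let $m_*$ minimize it. For $m>m_*$, each maximizer has $\varphi(1)^2\ge\varphi(0)^2$, since otherwise $\nu(m_*)>\nu(m)$. For $m<m_*$, the opposite inequality holds.

By compactness, at $m_*$ there are two maximizing pairs with $\varphi>0$, one with $\varphi(1)\ge\varphi(0)$ and one with $\varphi(1)\le\varphi(0)$. Both solve $\varphi''+a\varphi=\nu(m_*)\varphi$, with $\varphi'=m_*\varphi$ at both ends. So their multiples join in a $C^1$ fashion.

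Start with $\psi(0)=1$. On $[n,n+1)$, use the first cell if $\psi(n)\le1$ and the second otherwise. Then $\psi$ is bounded above and below. For cutoffs $\zeta$ supported in $[0,\infty)$,
$$\int a(\psi\zeta)^2-|(\psi\zeta)'|^2=\nu(m_*)\int\psi^2\zeta^2-\int\psi^2\zeta'^2. \tag{5.5}$$
Taking long cutoffs gives $\nu(m_*)\le\lambda_{\mathcal K}$, so equality holds. ∎

*Proof of Theorem C.* Every $f\in\mathcal F$ has $\lambda(f)\le\lambda_{\mathcal K}$ and $\omega_*(f)\ge\omega_{\mathcal K}$. So part 1 follows from Theorem A.

Almost surely, every element of $\mathcal F$ is a limit of translates $f(\cdot+n_j,\cdot)$ with $n_j\to+\infty$. Fix such an $f$.

Suppose its Heaviside solution $u$ has bounded width. Take translates converging to $f$ itself, and recentre $u$ at points $(t_j,n_j)$ where $u=\frac14$. The limit is a transition front for $f$. So it suffices to show that if $f$ has a front, then $\lambda_{\mathcal K}<\omega_{\mathcal K}$.

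Since $\omega_{\mathcal K}\ge1/(2T_0^2)$, we may assume $\lambda_{\mathcal K}>0$. By Lemma 10, all wall solutions in all media of $\mathcal F$ satisfy (W) with the same constants. Given a periodic $g$, consider the medium equal to $g$ on $(-\infty,0)$ and to $g_*$ on $[0,\infty)$.

By (5.5), there is $\ell$ such that every interval $[x,x+\ell]$ with $x\ge0$ has Dirichlet principal eigenvalue at least $\lambda_{\mathcal K}/2$. By (5.1), $u$ stays small on this interval until time $t_b+x/V-C$. Apply (5.3) to the Dirichlet eigenfunction between times $t_b+1$ and $t_b+x/V-C$. Using $u\le1$ and (2.3), we get
$$u(t_b,x)\le Ce^{-\lambda_{\mathcal K}x/(4V)},\qquad x\ge0. \tag{5.6}$$

For $\kappa>0$, solve $(\psi^2h')'=\kappa^2\psi^2h$ on $[0,\infty)$, with $h(0)=0$ and $h'(0)=1$. Then $h,h'\ge0$, and
$$(\kappa h+\psi^2h')'\le C\kappa(\kappa h+\psi^2h'),$$
where $C$ depends only on $\psi$. Let $\varphi=\psi h$, extended by zero. It satisfies $\varphi''+a\varphi\ge(\lambda_{\mathcal K}+\kappa^2)\varphi$ and grows at exponential rate at most $C\kappa$.

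Fix $\kappa$ with $C\kappa<\lambda_{\mathcal K}/(4V)$. This choice is independent of $g$. By (5.6), $J(t_b)$ is bounded. Lemmas 11 and 12 now give $\omega(g)\ge\lambda_{\mathcal K}+\kappa^2$ for every periodic $g$. Hence $\omega_{\mathcal K}>\lambda_{\mathcal K}$. ∎

### 5.3. Proof of Theorem D

Translate so that $f=g$ outside $[0,\ell]$. The medium $g$ has only finitely many integer translates. So along any recurrent sequence, $g_n=g$ for large $n$. Hence $\omega_*(f)=\omega(g)$, and Theorem A gives existence when $\lambda(f)<\omega(g)$. Conversely, if a front exists, Lemmas 10–12 give $\lambda(f)\le\omega(g)$.

It remains to exclude a front when $g=f_0$ is homogeneous ignition and $\lambda=c_0^2$. Suppose one exists, and let $u=u^{-L}$. By Lemmas 10 and 11, (5.4) holds with some $\gamma_1$ satisfying $\gamma_1<\lambda<(1+\alpha)\gamma_1$.

**Step 1: locating the interface.** Let $U(t,x)=\Phi(x+L-c_0t)$ be the travelling wave of $f_0$, normalized by $\Phi(0)=\theta$. It satisfies $\Phi(\xi)\le Ce^{-c_0\xi}$. Put
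$$T=\min\{t_b,L/c_0\},\qquad \beta=\frac1{3T_0},\qquad 2\varepsilon=\min\{\beta^2,\gamma_1\},$$
$$p=C_1e^{\gamma_1(t-T)}+C_1e^{-\beta(x+L-2\beta t)}.$$
For large $C_1$, $p$ dominates both $u$ and $U$ on the parabolic boundary of $[0,T]\times[-L,0]$. Also $p_t\ge p_{xx}+2\varepsilon p$.

Both $u(s,x)$ and $U(s,x)$ are at least $\theta$ when $x+L\le3\beta s-1$. So if either is below $\theta$ at some $s\ge t+S$, then
$$p(t,x)\le\zeta(t):=C_1e^{\gamma_1(t-T)}+C_1e^{\beta-\beta^2t-3\beta^2S}.$$
Take $S$ large, and put $\sigma(t)=t+S+M_\varepsilon\int_0^t\zeta$. Then $\sigma(t)\le t+C$. Applying Lemma 3 twice gives
$$u\le U(\sigma(t),\cdot)+p,\qquad U\le u(\sigma(t),\cdot)+p\qquad\text{on }[0,T-S]\times[-L,0].$$

The first inequality and (5.1) give $T\ge L/c_0-C$. They also show that $u<\frac12$ for $x\ge c_0t-L+C$ and $t\le T-S$.

The second inequality gives $u(t+C,c_0t-L)>\frac12$ for $C\le t\le T-S$. By (W) and (2.4), it follows that $t_b\le L/c_0+C$.

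Using (W) once more, we conclude that for $C\le t\le t_b-C$, the function $u(t,\cdot)$ takes the value $\theta$ at a point $X(t)=c_0(t-t_b)+O(1)$ with $X(t)\le-1$.

**Step 2: resonance.** Since $a$ is compactly supported and $\lambda>0$, there is a positive, exponentially decaying eigenfunction $\psi$. Normalize it so that $\psi=e^{c_0x}$ for $x\le0$. Then $J=\int u\psi$ is bounded, and
$$J'\ge\lambda J+\int\big(f(x,u)-au\big)\psi\,dx.$$
The integrand is nonnegative outside $[0,\ell]$. Since $f_0(\theta)>0$ and $|u_x|\le C$, a neighbourhood of $X(t)$ contributes at least $e^{\lambda(t-t_b)}/C$. By (H1) and (5.4), the interval $[0,\ell]$ contributes at least $-Ce^{(1+\alpha)\gamma_1(t-t_b)}$. Thus
$$\big(e^{-\lambda(t-t_b)}J\big)'\ge\frac1C-Ce^{((1+\alpha)\gamma_1-\lambda)(t-t_b)}\qquad\text{on }[C,t_b-C].$$
Integrating gives $t_b\le C$. This is false for large $L$. ∎
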